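\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Cay{{\mathrm{Cay}}}
\def\NL{{\mathrm{NL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cubic lifting and partitions of Singer difference sets]{A cubic lifting of strongly regular Cayley graphs and the partition problem for the Singer difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Momihara and Xiang constructed strongly regular Cayley graphs from suitable partitions of the Singer difference set in $\F_{q^m}^\ast/\F_q^\ast$. Such a partition was known for $m=3$, and they asked for one for odd $m>3$. We show that in general there is none: it is necessary that $8$ divides $(q-1)\lfloor m/4\rfloor$, and for $m=5$ that $q$ is a square. We construct one whenever $q\equiv1\pmod 4$ and $m$ is a power of $3$. We also extend the family of negative Latin square type arising from $m=3$. For every odd $q$, an arbitrary Cayley graph of this type on $\F_{q^2}$, of valency $r(q+1)$, lifts to one on $\F_{q^6}$ of valency $(q^2r+\frac{q^2-1}{2})(q^3+1)$. The known parameters are the case $r=0$.
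\end{abstract}

\maketitle

\section{Introduction}
Background on strongly regular graphs can be found in \cite{BH}, and on partial difference sets in \cite{Ma}. For the related notions of finite geometry, namely hemisystems and tight sets, see \cite{BLMX,DDMR,FMX}. Throughout the paper, $q$ is an odd prime power.

Let $D$ be a subset of a finite abelian group $V$ with $0\notin D$ and $-D=D$. In the Cayley graph $\Cay(V,D)$, two elements of $V$ are joined when their difference lies in $D$. The eigenvalues of this graph are the sums $\chi(D)=\sum_{d\in D}\chi(d)$, one for each character $\chi$ of $V$. Suppose that $V$ is elementary abelian of order $n^2$, and let $0\le r\le n-1$ be an integer. We call $D$ an {\it $\NL(n,r)$-set} if
\[
|D|=r(n+1)\quad\text{and}\quad \chi(D)\in\{r,r-n\}\ \text{ for all nontrivial }\chi .
\]
For $0<r<n-1$, this says that $\Cay(V,D)$ is strongly regular with the {\it negative Latin square type} parameters
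\[
(n^2,\ r(n+1),\ -n+r^2+3r,\ r^2+r).
\]
The values $r=0$ and $r=n-1$ give the edgeless and the complete graph.

An elliptic quadric in $\F_q^{2m}$ gives an $\NL(q^m,q^{m-1}-1)$-set. Building on \cite{BLMX,FMX}, Momihara and Xiang \cite{MX} described a way of cutting this set, or its hyperbolic analogue, into two strongly regular halves. The input is a partition of the Singer difference set in $\F_{q^m}^\ast/\F_q^\ast$, $m$ odd, satisfying the character sum condition \eqref{eq:adm} below. We call such a partition {\it admissible}. An admissible partition for $m=3$ was found in \cite{FMX}. It yields $\NL(q^3,\frac{q^2-1}{2})$-sets for $q\equiv3\pmod4$ \cite[Corollary~7.2]{MX}; the hemisystems of \cite{CP} give these parameters for all odd $q$. The construction was later extended to $r=M(q^2-1)/2$ for certain $M$ and $q$ \cite{Mo,MX22}. Finding admissible partitions for odd $m>3$ was left as an open problem in \cite[Section~7.1]{MX}.

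This paper has two aims. The first is to enlarge the family of \cite[Corollary~7.2]{MX}. We prove that {\it every $\NL(q,r)$-set lifts to an $\NL(q^3,q^2r+\frac{q^2-1}{2})$-set} (Theorem~\ref{thm:lift}). No cyclotomic structure and no congruence on $q$ is required.

The second aim is the open problem, and the answer is negative in general. We prove that {\it an admissible partition exists only if
\[
(q-1)\lfloor m/4\rfloor\equiv0\pmod 8,
\]
and, when $m=5$, only if $q$ is a square} (Theorem~\ref{thm:non}). In the elliptic case $q\equiv3\pmod4$, this rules out every $m\not\equiv1,3\pmod{16}$. On the other hand, {\it an admissible partition exists whenever $q\equiv1\pmod4$ and $m$ is a power of $3$} (Corollary~\ref{cor:3k}). For $m=9$, $m=27$ and infinitely many other $m$, these results decide the problem for all $q$. They do not decide it for every pair $(q,m)$; see Remark~\ref{rem:open}.

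Section~2 collects the character sums that we need, and Section~3 contains the lifting construction. In Section~4, we translate admissible partitions into functions on a quadratic space. The nonexistence theorem is proved in Section~5, and the new partitions are constructed in Section~6.

\section{Preliminaries}
Let $K$ be a finite field of odd order. We write $\psi=\psi_K$ for its canonical additive character and $\eta=\eta_K$ for its quadratic character, with $\eta(0)=0$. The quadratic Gauss sum of $K$ is $G=\sum_{x\in K}\eta(x)\psi(x)$.

\begin{proposition}[{\cite[Theorems 5.12 and 5.33]{LN}}]
We have $|G|^2=|K|$ and $G^2=\eta(-1)|K|$. For $t\in K^\ast$ and $b\in K$,
\begin{equation}\label{eq:gauss}
\sum_{x\in K}\eta(x)\psi(bx)=\eta(b)G,\qquad
\sum_{x\in K}\psi(tx^2+2bx)=\eta(t)G\,\psi(-b^2/t).
\end{equation}
\end{proposition}

A {\it quadratic space} $(V,Q)$ over $K$ is always assumed nondegenerate. Its polar form is $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and $x$ is {\it singular} if $Q(x)=0$. The Fourier transform of $f\colon V\to\C$ is
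\[
\widehat f(y)=\sum_{x\in V}f(x)\psi(B(x,y)).
\]
Put $\Gamma=\sum_{x\in V}\psi(Q(x))$. Diagonalizing $Q$ and using \eqref{eq:gauss}, we get $|\Gamma|^2=|V|$ and
\begin{equation}\label{eq:gaussV}
\sum_{x\in V}\psi(tQ(x)+B(x,y))=\eta(t)^{\dim V}\,\Gamma\,\psi(-Q(y)/t),\qquad t\in K^\ast .
\end{equation}
A quadratic space of odd dimension $m$ has $|K|^{m-1}$ singular vectors, counting zero. Any two such spaces become isometric after one of the forms is multiplied by a constant (see \cite[Chapter~6]{LN}).

\section{A cubic lifting construction}
\subsection{Character sums over a pencil of conics}
Let $V=K^3$ and $Q(u,v,w)=uw+v^2$. In this section we write $x=(u,v,w)$ and $y=(a,b,c)$, so that $B(x,y)=cu+2bv+aw$. For $u\ne0$, put
\[
s(x)=\frac{Q(x)}{u^2}=\frac wu+\frac{v^2}{u^2}.
\]
The level sets of $s$ are the conics of a pencil, with their common point removed. This is the pencil used in \cite{HS} to build unitals from conics.

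\begin{lemma}\label{lem:pencil}
For $t\in K^\ast$ and $j\in\{0,1\}$,
\[
\sum_{x:\,u\ne0}\eta(u)^j\psi(ts(x)+B(x,y))=
\begin{cases}
|K|G\,\eta(t)\eta(-ta)^j\psi(-ts(y)),&\text{if }a\ne0,\\
0,&\text{if }a=0.
\end{cases}
\]
\end{lemma}
\begin{proof}
The sum over $w$ is $|K|$ if $t/u+a=0$, and is $0$ otherwise. So we may assume that $a\neq0$ and $u=-t/a$. Then $\psi(cu)=\psi(-tc/a)$, and by \eqref{eq:gauss} the sum over $v$ is $\eta(t)G\psi(-tb^2/a^2)$. The product of these factors and $\eta(u)^j$ is the stated value.
\end{proof}

For a function $g\colon K\to\C$ with $\sum_{z\in K}g(z)=1$, define
\begin{equation}\label{eq:Fg}
F_g(x)=\begin{cases}
\eta(u)g(s(x)),&\text{if }u\ne0,\\
0,&\text{if }u=0,\ v\ne0,\\
\eta(-w),&\text{if }u=v=0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:Fg}
We have
\[
\widehat{F_g}(y)=\begin{cases}
|K|G\,\eta(-a)g(-s(y)),&\text{if }a\ne0,\\
0,&\text{if }a=0,\ b\ne0,\\
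|K|G\,\eta(c),&\text{if }a=b=0.
\end{cases}
\]
\end{lemma}
\begin{proof}
Write $g(z)=\sum_{t\in K}g_t\psi(tz)$, so that $g_0=1/|K|$, and consider first the vectors with $u\ne0$. By Lemma~\ref{lem:pencil}, the terms with $t\ne0$ contribute
\[
|K|G\,\eta(-a)\bigl(g(-s(y))-g_0\bigr)
\]
if $a\ne0$, and nothing if $a=0$. The term with $t=0$ contributes $|K|G\eta(c)$ if $a=b=0$, and nothing otherwise. The vectors with $u=v=0$ contribute $\eta(-a)G$. This cancels the term containing $g_0$ if $a\neq0$, and is zero if $a=0$.
\end{proof}

\subsection{The construction}
Now let $K=\F_{q^2}$. Then $G=\pm q$, and $\eta$ is trivial on $\F_q^\ast$. Fix $\beta\in K^\ast$ with $\eta(\beta)G=-q$, and put $T(z)=\Tr_{q^2/q}(\beta z)$. The kernel of $T$ has odd size $q$. Hence we can choose $g\colon K\to\{0,\pm1\}$ whose support is this kernel and whose values have sum $1$.

Let $D_0\subseteq K$ be an $\NL(q,r)$-set, and let $R$ be any $r$-subset of $\F_q^\ast$. Define
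\begin{equation}\label{eq:D}
\begin{split}
D={}&\{x\mid u\ne0,\ T(s(x))\in R\}\ \cup\ \{x\mid u\ne0,\ g(s(x))=\eta(u)\}\\
&\cup\ \{(0,v,w)\mid v\in D_0,\ w\in K\}\ \cup\ \{(0,0,w)\mid \eta(w)=1\}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:lift}
Let $q$ be an odd prime power and $D_0$ an $\NL(q,r)$-set. Then the set $D$ in \eqref{eq:D} is an $\NL(q^3,r')$-set, where
\[
r'=q^2r+\frac{q^2-1}{2}.
\]
Thus $\Cay(K^3,D)$ is a $(q^6,r'(q^3+1),-q^3+r'^2+3r',r'^2+r')$ strongly regular graph.
\end{theorem}
\begin{proof}
We have $0\notin D$, and $-D=D$ because $s(-x)=s(x)$ and $\eta(-1)=1$. Note that $2r'=(2r+1)q^2-1$ and $0<r'<q^3-1$.

Let $h\colon\F_q\to\{0,1,2\}$ be $2$ on $R$, $1$ at $0$, and $0$ elsewhere. Put $H(x)=h(T(s(x)))$ if $u\ne0$, and $H(x)=0$ if $u=0$. Put $J(x)=2$ if $u=0$ and $v\in D_0$, put $J(x)=1$ if $u=v=0$ and $w\ne0$, and put $J(x)=0$ otherwise. The characteristic function of $D$ then satisfies
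\begin{equation}\label{eq:split}
2\cdot 1_D=H+J+F_g .
\end{equation}

Write $h(T(z))=\sum_{\lambda\in\F_q}h_\lambda\psi(\lambda\beta z)$, so that $h_0=(2r+1)/q$. For $\lambda\ne0$ we have $|K|G\eta(\lambda\beta)=-q^3$. We apply Lemma~\ref{lem:pencil} with $j=0$ to the terms with $\lambda\ne0$, and sum the constant term directly. This gives
\[
\widehat H(y)=\begin{cases}
(2r+1)q^2-q^3h(T(-s(y))),&\text{if }a\ne0,\\
0,&\text{if }a=0,\ b\ne0,\\
-(2r+1)q^3,&\text{if }a=b=0,\ c\ne0,\\
(2r+1)q^3(q^2-1),&\text{if }y=0.
\end{cases}
\]
From the definition of $J$,
\[
\widehat J(y)=\begin{cases}
-1,&\text{if }a\ne0,\\
q^2\bigl(2\psi(2bD_0)+1\bigr)-1,&\text{if }a=0,\ b\ne0,\\
q^2\bigl(2r(q+1)+1\bigr)-1,&\text{if }a=b=0.
\end{cases}
\]
Combining these with \eqref{eq:split} and Lemma~\ref{lem:Fg}, we obtain
\[
2\,\widehat{1_D}(y)=\begin{cases}
2r'-q^3\bigl(h(T(z))\pm g(z)\bigr),&\text{if }a\ne0,\text{ where }z=-s(y),\\
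2r'-2q^2\bigl(r-\psi(2bD_0)\bigr),&\text{if }a=0,\ b\ne0,\\
2r'-q^3\pm q^3,&\text{if }a=b=0,\ c\ne0,\\
2r'(q^3+1),&\text{if }y=0.
\end{cases}
\]
If $T(z)=0$, then $h(T(z))=1$ and $g(z)=\pm1$. If $T(z)\neq0$, then $h(T(z))\in\{0,2\}$ and $g(z)=0$. Moreover, $r-\psi(2bD_0)\in\{0,q\}$ for $b\ne0$ by the assumption on $D_0$. Therefore $\widehat{1_D}(y)\in\{r',r'-q^3\}$ for all $y\ne0$, and $|D|=r'(q^3+1)$.
\end{proof}

\begin{remark}
For $r=0$, the set $D$ is half of the elliptic quadric $T(Q(x))=0$ up to a rescaling of $Q(x)$ by $u^{-2}$, and its parameters are those of \cite[Corollary~7.2]{MX}. The free choice of signs in $g$ is analogous to that in the hemisystems of \cite{BGR}. If $D_0$ is a union of level sets of the norm, as the elliptic lifts of \cite{MX14} are, then the parameters of $D$ can also be reached by adjoining a hemisystem to a union of level sets of a quadratic form. The point of Theorem~\ref{thm:lift} is that $D_0$ is arbitrary.
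\end{remark}

The construction preserves the ratio $(2r+1)/n$, and it can be repeated.

\begin{corollary}\label{cor:iter}
If an $\NL(q,r)$-set exists and $m$ is a power of $3$, then there is an $\NL(q^m,r')$-set with $r'=((2r+1)q^{m-1}-1)/2$.
\end{corollary}

There are $\NL(q^3,M(q^2-1)/2)$-sets for $M=3$, $q\equiv7\pmod{24}$, and for $M=7$, $q\equiv11,51\pmod{56}$ \cite{Mo}. Further pairs $(M,q)$ are given in \cite{MX22}. Lifting these sets gives the following families, whose parameters we have not found in the literature.

\begin{corollary}
For each of these pairs $(M,q)$, there is a strongly regular Cayley graph with parameters $(q^{18},r(q^9+1),-q^9+r^2+3r,r^2+r)$, where
\[
r=\frac{Mq^6(q^2-1)+q^6-1}{2}.
\]
\end{corollary}

The sporadic graphs of \cite[Corollaries 6.3--6.5]{MX} can be lifted in the same way.

\section{Partitions of the Singer difference set and invariant functions}
\subsection{Admissible partitions}
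Let $m\ge3$ be odd, let $N=(q^m-1)/(q-1)$, and let $\omega$ be a primitive element of $\F_{q^m}$. Note that $N$ is odd. Put $C_t^{(e)}=\omega^t\langle\omega^e\rangle$ for $e\in\{N,2N\}$. The Singer difference set is
\[
I=\{i\in\Z_N\mid \Tr_{q^m/q}(\omega^i)=0\}.
\]
Given a partition $I=S_1\cup S_2$, let $X\subseteq\Z_{2N}$ consist of the even residues that reduce modulo $N$ into $2^{-1}S_1$ and the odd residues that reduce into $2^{-1}S_2$. The partition is {\it admissible} if, for every $c$,
\begin{equation}\label{eq:adm}
2\psi\Bigl(\omega^c\bigcup_{t\in X}C_t^{(2N)}\Bigr)-\psi\Bigl(\omega^c\bigcup_{t\in2^{-1}I}C_t^{(N)}\Bigr)=
\begin{cases}\pm G,&\text{if }c\in2^{-1}I\!\!\pmod N,\\ 0,&\text{otherwise,}\end{cases}
\end{equation}
where $\psi$ and $G$ belong to $\F_{q^m}$. This is the condition of \cite[Remark~4.3(i)]{MX}.

\subsection{Invariant functions}
Let $(V,Q)$ be a quadratic space over $\F_q$. A real-valued function $f$ on $V$ is {\it invariant} if both $f$ and $\widehat f$ vanish on all nonsingular vectors. The name comes from the Weil representation of $\mathrm{SL}_2$ (cf.\ \cite{MS}), but we will not use any representation theory. A {\it signing} of $(V,Q)$ is an invariant function that vanishes at $0$ and equals $\pm1$ on every nonzero singular vector.

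\begin{lemma}\label{lem:inv}
If $f$ is invariant, then $\widehat f=\overline\Gamma f$, and $f(tx)=\eta(t)^{\dim V}f(x)$ for all $t\in\F_q^\ast$.
\end{lemma}
\begin{proof}
We have $\widehat f(y)=\widehat f(y)\psi(tQ(y))$ for all $y$. By Fourier inversion and \eqref{eq:gaussV},
\begin{align*}
|V|f(x)&=\sum_{z\in V}f(z)\sum_{y\in V}\psi\bigl(tQ(y)+B(z-x,y)\bigr)\\
&=\eta(t)^{\dim V}\Gamma\sum_{z\in V}f(z)\psi(-Q(z-x)/t).
\end{align*}
If $x$ and $z$ are singular, then $-Q(z-x)=B(z,x)$. Hence
\[
|V|f(x)=\eta(t)^{\dim V}\,\Gamma\widehat f(x/t)
\]
for singular $x$. For nonsingular $x$ both sides are zero. The case $t=1$ is the first assertion, and the second follows from it.
\end{proof}

In particular, an invariant function on a space of odd dimension vanishes at $0$.

\begin{proposition}\label{prop:equiv}
The Singer difference set $I$ has an admissible partition if and only if some (equivalently, every) $m$-dimensional quadratic space over $\F_q$ has a signing.
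\end{proposition}
\begin{proof}
Multiplying $Q$ by a constant does not change the set of signings. So it suffices to consider $V=\F_{q^m}$ with $Q(x)=\Tr_{q^m/q}(x^2)$. Here $\Gamma=G$, and the set of nonzero singular vectors is $A=\bigcup_{t\in2^{-1}I}C_t^{(N)}$.

Given a partition, let $f$ be $1$ on $C_t^{(2N)}$ and $-1$ on $C_{t+N}^{(2N)}$ for $t\in X$, and let $f$ be $0$ outside $A$. The group $C_0^{(2N)}$ consists of the squares of $\F_q^\ast$. Hence partitions correspond bijectively to functions $f\colon V\to\{0,\pm1\}$ with support $A$ such that $f(\lambda x)=\eta_{\F_q}(\lambda)f(x)$ for $\lambda\in\F_q^\ast$. The left side of \eqref{eq:adm} equals $\widehat f(\omega^c/2)$. So an admissible partition gives a signing. Conversely, by Lemma~\ref{lem:inv} a signing comes from a partition and satisfies $\widehat f=\overline Gf=\pm Gf$, which implies \eqref{eq:adm}.
\end{proof}

\section{Nonexistence of admissible partitions}
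Let $(V,Q)$ be a quadratic space over $\F_q$, and let $a$ be a nonzero singular vector. Then $Q$ makes $a^\perp/\langle a\rangle$ a quadratic space of dimension $\dim V-2$. For a real-valued function $f$ on $V$, put $\|f\|^2=\sum_{x}f(x)^2$ and
\[
f_a(x+\langle a\rangle)=\sum_{t\in\F_q}f(x+ta),\qquad x\in a^\perp .
\]
The map $f\mapsto f_a$ is known as isotropic descent \cite{MS}. The idea of following a sum of squares through such quotients comes from the modular equalities for tight sets and $m$-ovoids in \cite{GM,Ga,GMP}. In particular, the next lemma is a counterpart of \cite[Lemma~2.3]{Ga}.

\begin{lemma}\label{lem:descent}
If $f$ is invariant, then so is $f_a$, and
\begin{equation}\label{eq:norm}
\|f\|^2+\|f_a\|^2=(q+1)\sum_{x\in a^\perp}f(x)^2 .
\end{equation}
\end{lemma}
\begin{proof}
The form $Q$ is constant on each coset of $\langle a\rangle$ in $a^\perp$. For $y\in a^\perp$,
\[
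\widehat{f_a}(y+\langle a\rangle)=\sum_{x\in a^\perp}f(x)\psi(B(x,y))=\frac1q\sum_{t\in\F_q}\widehat f(y+ta).
\]
Hence $f_a$ and $\widehat{f_a}$ vanish on nonsingular vectors.

Let $S=\sum_{x\in a^\perp}f(x)^2$, and define $F(x)=\sum_tf(x+ta)$ for all $x\in V$. Then $\widehat F$ equals $q\widehat f$ on $a^\perp$ and vanishes elsewhere. By Lemma~\ref{lem:inv} we have $|\widehat f|^2=|V|f^2$, so Parseval's identity gives $\|F\|^2=q^2S$.

We now compute $\|F\|^2$ directly. The function $F$ is constant on the cosets of $\langle a\rangle$. Since $Q(x+ta)=Q(x)+tB(x,a)$, each coset outside $a^\perp$ contains exactly one singular vector. Therefore
\[
\|F\|^2=q\bigl(\|f_a\|^2+\|f\|^2-S\bigr).
\]
Comparing the two expressions proves \eqref{eq:norm}.
\end{proof}

For an invariant function $f$, put $\nu(f)=\|f\|^2/(q^2-1)$. By Lemma~\ref{lem:inv}, the value $f(x)^2$ depends only on the projective point $\langle x\rangle$. If $\dim V=2d+1\ge3$, then $f(0)=0$, and \eqref{eq:norm} becomes
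\begin{equation}\label{eq:nu}
\nu(f)+\nu(f_a)=\sum_{\langle x\rangle}f(x)^2,
\end{equation}
where the sum is over the singular projective points in $a^\perp$. The number of these points is
\begin{equation}\label{eq:count}
1+q\,\frac{q^{2d-2}-1}{q-1}=1+q+\dots+q^{2d-2}.
\end{equation}

\begin{proposition}\label{prop:odd}
Let $\dim V=2d+1$, and let $f$ be an invariant function whose value on each nonzero singular vector is an odd integer. Then $\nu(f)$ is an integer, and
\[
\nu(f)\equiv\lceil d/2\rceil+\lfloor d/2\rfloor q\pmod 8 .
\]
\end{proposition}
\begin{proof}
We use induction on $d$. If $d=0$, then $f=0$. Let $d\ge1$, and choose a nonzero singular vector $a$. On a nonzero singular vector of $a^\perp/\langle a\rangle$, the value of $f_a$ is a sum of $q$ odd integers, and so is odd. Thus the induction hypothesis applies to $f_a$, and \eqref{eq:nu} shows that $\nu(f)$ is an integer.

The square of an odd integer is $1$ modulo $8$. We apply this both to the values of $f$ and to $q$. By \eqref{eq:nu} and \eqref{eq:count},
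\[
\nu(f)+\nu(f_a)\equiv d+(d-1)q\pmod8 .
\]
Subtracting $\nu(f_a)\equiv\lceil (d-1)/2\rceil+\lfloor (d-1)/2\rfloor q$ completes the induction.
\end{proof}

\begin{theorem}\label{thm:non}
Let $q$ be an odd prime power and $m\ge3$ an odd integer. Suppose that the Singer difference set in $\F_{q^m}^\ast/\F_q^\ast$ has an admissible partition. Then the following hold.
\begin{enumerate}
\item[(i)] $(q-1)\lfloor m/4\rfloor\equiv0\pmod8$.
\item[(ii)] If $m=5$, then $q$ is a square.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $m=2d+1$. By Proposition~\ref{prop:equiv}, there is a signing $f$ in dimension $m$. It has $\|f\|^2=q^{2d}-1$, so
\[
\nu(f)=1+q^2+\dots+q^{2d-2}\equiv d\pmod8 .
\]
Proposition~\ref{prop:odd} now gives $(q-1)\lfloor d/2\rfloor\equiv0\pmod8$. Since $\lfloor d/2\rfloor=\lfloor m/4\rfloor$, this proves (i).

Let $m=5$, and let $a$ be a nonzero singular vector. By \eqref{eq:nu} and \eqref{eq:count},
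\[
\nu(f_a)=(1+q+q^2)-(1+q^2)=q.
\]
Now apply \eqref{eq:nu} to $f_a$ and a nonzero singular vector $b$ of the $3$-dimensional space $a^\perp/\langle a\rangle$. The function $(f_a)_b$ is invariant on a $1$-dimensional space, so it is zero. The only singular point in $b^\perp$ is $\langle b\rangle$. Hence $q=\nu(f_a)=f_a(b)^2$. As $f_a(b)$ is an integer, (ii) follows.
\end{proof}

\begin{corollary}\label{cor:non}
There is no admissible partition in any of the following cases:
\begin{enumerate}
\item[(i)] $q\equiv3\pmod4$ and $m\not\equiv1,3\pmod{16}$;
\item[(ii)] $q\equiv5\pmod8$ and $m\equiv5,7\pmod8$;
\item[(iii)] $q$ is not a square and $m=5$.
\end{enumerate}
\end{corollary}

\begin{remark}
These results exclude the partitions, not the parameters of the graphs that they would produce. For example, if $q\equiv3\pmod4$ and $m=9$, then there is no admissible partition, but the parameters are realized by Corollary~\ref{cor:iter} with $r=0$.
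\end{remark}

\section{Admissible partitions when $m$ is a power of three}
We start from the known case $m=3$ (\cite[Theorem~3.7]{FMX}, \cite[Theorem~7.1]{MX}), which also follows from Lemma~\ref{lem:Fg}.

\begin{lemma}\label{lem:three}
Every $3$-dimensional quadratic space over $\F_q$ has a signing.
\end{lemma}
\begin{proof}
In \eqref{eq:Fg}, take $K=\F_q$ and let $g$ be the characteristic function of $\{0\}$. Then $F_g$ is $\pm1$ on the nonzero singular vectors and $0$ elsewhere. By Lemma~\ref{lem:Fg}, its Fourier transform vanishes on the nonsingular vectors.
\end{proof}

The next theorem composes signings along a field extension. The computation in its proof is of the kind used to evaluate Sali\'e sums.

\begin{theorem}\label{thm:prod}
Let $q\equiv1\pmod4$, and let $k,\ell\ge3$ be odd. Suppose that there are signings in dimension $k$ over $\F_q$ and in dimension $\ell$ over $\F_{q^k}$. Then there is a signing in dimension $k\ell$ over $\F_q$.
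\end{theorem}
\begin{proof}
Let $K=\F_{q^k}$ and $\Tr=\Tr_{q^k/q}$, and let $\psi$, $\eta$ and $G$ belong to $K$. Let $f_1$ be a signing of the $\F_q$-space $(K,\Tr(y^2))$. Thus
\[
\widehat{f_1}(y')=\sum_{y\in K}f_1(y)\psi(2yy').
\]
By Lemma~\ref{lem:inv}, the values of $f_1$ have sum zero, and so do those of $\widehat{f_1}$. The same lemma gives $f_1(-y)=f_1(y)$, because $q\equiv1\pmod4$.

Let $f_2$ be a signing of an $\ell$-dimensional quadratic space $(V,Q)$ over $K$. We construct a signing of the $k\ell$-dimensional space $(V,\Tr\circ Q)$ over $\F_q$. The two forms define the same Fourier transform on $V$, so $f_2$ is invariant for $\Tr\circ Q$.

Fix a nonsquare $\varepsilon$ of $\F_q$. It remains a nonsquare in $K$, since $k$ is odd. For $\mu\in\{1,\varepsilon\}$, define
\[
F_\mu(x)=\sum_{y\in K:\ \mu y^2=Q(x)}f_1(y),
\]
and put
\[
f=\tfrac12(F_1+F_\varepsilon)+f_2 .
\]
If $Q(x)=0$, then $f(x)=f_2(x)$. If $Q(x)\ne0$, then $Q(x)=\mu y^2$ for a unique $\mu$ and a unique pair $\pm y$, and $f(x)=f_1(y)$. This value is $\pm1$ if $\Tr(Q(x))=0$, and is $0$ otherwise. Hence $f$ has the values required of a signing. It remains to show that $\widehat{F_\mu}(z)=0$ whenever $\Tr(Q(z))\ne0$.

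By orthogonality of characters,
\[
\widehat{F_\mu}(z)=\frac1{|K|}\sum_{t\in K}\Bigl(\sum_{y\in K}f_1(y)\psi(-t\mu y^2)\Bigr)\Bigl(\sum_{x\in V}\psi(tQ(x)+B(x,z))\Bigr).
\]
For $t=0$ the first factor is zero. For $t\ne0$ the second factor is $\eta(t)\Gamma\psi(-Q(z)/t)$ by \eqref{eq:gaussV}. Also, by \eqref{eq:gauss},
\[
\sum_{y'\in K}\widehat{f_1}(y')\,\psi\Bigl(\frac{y'^2}{t\mu}\Bigr)=\eta(t\mu)G\sum_{y\in K}f_1(y)\psi(-t\mu y^2).
\]
Substituting both expressions, we find that the factors $\eta(t)$ cancel. Therefore
\begin{align*}
\widehat{F_\mu}(z)&=\frac{\eta(\mu)\Gamma}{|K|G}\sum_{y'\in K}\widehat{f_1}(y')\sum_{t\in K^\ast}\psi\Bigl(\frac{y'^2-\mu Q(z)}{t\mu}\Bigr)\\
&=\frac{\eta(\mu)\Gamma}{G}\sum_{y':\ y'^2=\mu Q(z)}\widehat{f_1}(y'),
\end{align*}
where the last step uses $\sum_{y'}\widehat{f_1}(y')=0$. Suppose that $\Tr(Q(z))\ne0$. Since $\mu\in\F_q^\ast$, each $y'$ in the last sum has $\Tr(y'^2)\ne0$, and so $\widehat{f_1}(y')=0$. Thus $\widehat{F_\mu}(z)=0$, as required.
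\end{proof}

\begin{corollary}\label{cor:3k}
Let $m=3^j$ with $j\ge1$. If $q\equiv1\pmod4$, then the Singer difference set in $\F_{q^m}^\ast/\F_q^\ast$ has an admissible partition. If $j\equiv2,3\pmod4$, then it has one only if $q\equiv1\pmod4$.
\end{corollary}
\begin{proof}
Signings in dimension $3^j$ exist for all $q\equiv1\pmod4$, by induction on $j$ using Lemma~\ref{lem:three} and Theorem~\ref{thm:prod} with $k=3$. Now apply Proposition~\ref{prop:equiv}. If $j\equiv2,3\pmod4$, then $m\equiv9,11\pmod{16}$, and Corollary~\ref{cor:non}(i) excludes $q\equiv3\pmod4$.
\end{proof}

Suppose that $q^m\equiv1\pmod4$ and $\gcd(N,q-1)=1$. By \cite[Lemma~4.4 and Remark~4.6]{MX}, an admissible partition then selects one half of
\[
H=\{(x,y)\in\F_{q^m}^\ast\times\F_{q^m}^\ast\mid\Tr_{q^m/q}(xy)=0\}
\]
whose Cayley graph is strongly regular of Latin square type. Since $N\equiv m\pmod{q-1}$, we obtain the following extension of \cite[Corollary~7.3]{MX}.

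\begin{corollary}
Let $q\equiv5,9\pmod{12}$, and let $m>1$ be a power of $3$. Then $H$ contains the connection set of a $(q^{2m},r(q^m-1),q^m+r^2-3r,r^2-r)$ strongly regular Cayley graph with $r=(q^{m-1}-1)/2$.
\end{corollary}

\begin{remark}\label{rem:open}
For $e\ge3$, the powers of $3$ represent every residue modulo $2^e$ that is congruent to $1$ or $3$ modulo $8$. So for $q\equiv5\pmod8$, Theorem~\ref{thm:non}(i) is the strongest possible restriction on $m$ modulo a power of $2$.

We do not know whether the conditions of Theorem~\ref{thm:non} are sufficient. The first cases that our results leave undecided are $m=5$ for square $q$, $m=7$ for $q\equiv1\pmod8$, $m=11$ for $q\equiv5\pmod8$, and $m=17$ for $q\equiv3\pmod4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGR} J. Bamberg, M. Giudici, G. F. Royle, Every flock generalized quadrangle has a hemisystem, {\it Bull. London Math. Soc.} {\bf 42} (2010), 795--810.

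\bibitem{BLMX} J. Bamberg, M. Lee, K. Momihara, Q. Xiang, A new infinite family of hemisystems of the Hermitian surface, {\it Combinatorica} {\bf 38} (2018), 43--66.

\bibitem{BH} A. E. Brouwer, W. H. Haemers, {\it Spectra of Graphs}, Springer, New York, 2012.

\bibitem{CP} A. Cossidente, T. Penttila, Hemisystems on the Hermitian surface, {\it J. London Math. Soc.} (2) {\bf 72} (2005), 731--741.

\bibitem{DDMR} J. De Beule, J. Demeyer, K. Metsch, M. Rodgers, A new family of tight sets in $\mathcal Q^+(5,q)$, {\it Des. Codes Cryptogr.} {\bf 78} (2016), 655--678.

\bibitem{FMX} T. Feng, K. Momihara, Q. Xiang, Cameron--Liebler line classes with parameter $x=\frac{q^2-1}{2}$, {\it J. Combin. Theory Ser. A} {\bf 133} (2015), 307--338.

\bibitem{Ga} A. L. Gavrilyuk, On tight sets of hyperbolic quadrics, arXiv:1911.04130.

\bibitem{GM} A. L. Gavrilyuk, K. Metsch, A modular equality for Cameron--Liebler line classes, {\it J. Combin. Theory Ser. A} {\bf 127} (2014), 224--242.

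\bibitem{GMP} A. L. Gavrilyuk, K. Metsch, F. Pavese, A modular equality for $m$-ovoids of elliptic quadrics, arXiv:2111.07350.

\bibitem{HS} J. W. P. Hirschfeld, T. Sz\H{o}nyi, Sets in a finite plane with few intersection numbers and a distinguished point, {\it Discrete Math.} {\bf 97} (1991), 229--242.

\bibitem{LN} R. Lidl, H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Ma} S. L. Ma, A survey of partial difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 221--261.

\bibitem{Mo} K. Momihara, Construction of strongly regular Cayley graphs based on three-valued Gauss periods, {\it European J. Combin.} {\bf 70} (2018), 232--250.

\bibitem{MX14} K. Momihara, Q. Xiang, Lifting constructions of strongly regular Cayley graphs, {\it Finite Fields Appl.} {\bf 26} (2014), 86--99.

\bibitem{MX} K. Momihara, Q. Xiang, Strongly regular Cayley graphs from partitions of subdifference sets of the Singer difference sets, arXiv:1706.05460.

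\bibitem{MX22} K. Momihara, Q. Xiang, Cyclic arcs of Singer type and strongly regular Cayley graphs over finite fields, arXiv:2110.10959.

\bibitem{MS} M. K.-H. M\"uller, N. R. Scheithauer, The invariants of the Weil representation of $\mathrm{SL}_2(\Z)$, arXiv:2208.01921.

\end{thebibliography}
\end{document}
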